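\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\FF{\mathsf{F}}
\newcommand\gen{\mathsf{g}}

\begin{document}

\title[The Frobenius problem with few generators]{Numerical semigroups, Kunz fans, and complexity:\ \\ the Frobenius problem with few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Frobenius number of a numerical semigroup is the largest integer it omits. Kannan proved in 1992 that for each fixed number $n$ of generators, the Frobenius number can be computed in time polynomial in the input length $L$, with a degree that grows rapidly in $n$. In this paper, we show that such growth is unavoidable. The Frobenius problem is W[1]-hard with parameter $n$, and it is NP-hard already for $n = O(\log L)$. Under the exponential time hypothesis, it has no algorithm with running time $f(n)L^{2^{\delta n}}$ for any $\delta < 1/20$ and any computable $f$. The same running times are excluded for the genus. The proof stores an arbitrary list of numbers in a continued fraction, which also describes the chambers of a Kunz fan with two atoms, and then checks $K$ selections from that list using only $O(\log K)$ generators. We apply our results to parametric integer programming and to covering radii of simplices.
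\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

Positive integers $a_1, \ldots, a_n$ with greatest common divisor $1$ generate, under addition, a numerical semigroup $S = \langle a_1, \ldots, a_n\rangle \subseteq \ZZ_{\ge 0}$. The largest integer outside $S$ is its Frobenius number $\FF(S)$, and the number of positive integers outside $S$ is its genus $\gen(S)$. Computing $\FF(S)$ from the generators is the Frobenius problem; see~\cite{rabook} for its long history. Throughout, $L$ denotes the length of the input, with all integers written in binary.

Two facts frame the complexity of this problem. When $n$ is unrestricted, it is NP-hard under Turing reductions by a theorem of Ram\'irez Alfons\'in~\cite{ra}, and a preprint of Matsubara~\cite{matsubara} shows that its decision version is $\Sigma_2^{\mathrm P}$-complete. When $n$ is fixed, Kannan~\cite{kannan} computes $\FF(S)$ in polynomial time. Later work of Barvinok and Woods~\cite{bw} gives a second algorithm, which also computes $\gen(S)$.

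The degree of the polynomial in both algorithms depends on $n$, and Kannan's analysis gives a running time of the form $L^{n^{O(n)}}$. Membership in $S$ is much easier: Lenstra's algorithm~\cite{lenstra} decides it in time $f(n)L^{O(1)}$. This raises the question of whether the Frobenius number can be found in such time too, that is, whether the Frobenius problem is fixed-parameter tractable in the number of generators. The hardness results above do not address this question, since they are consistent with a running time of $2^{n^{O(1)}}L^{O(1)}$.

We answer the question in the negative, under standard hypotheses, and show moreover that the degree must be exponential in $n$. Everything follows from one unconditional reduction.

\begin{thm}\label{t:main}
There is a polynomial time algorithm that, given a graph $\Gamma$ on $\nu$ vertices and an integer $k$ with $2 \le k \le \nu$, outputs positive integers $a_1, \ldots, a_{n+1}$ and integers $\Theta, \Delta$ such that
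\[
\gcd(a_1, \ldots, a_n) = 1, \qquad n \le 20\log_2 k + 23,
\]
and the following are equivalent for $S = \langle a_1, \ldots, a_n \rangle$ and $S' = \langle a_1, \ldots, a_{n+1} \rangle$:
\begin{enumerate}[(i)]
\item $\Gamma$ has a clique on $k$ vertices;
\item $\FF(S) \ge \Theta$;
\item $\gen(S) - \gen(S') > \Delta$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:main}
Let $f$ be any computable function.
\begin{enumerate}[(a)]
\item Deciding whether $\FF(S) \ge \Theta$ is $\mathrm{W}[1]$-hard with parameter $n$. Unless $\mathrm{FPT} = \mathrm{W}[1]$, neither $\FF(S)$ nor $\gen(S)$ can be computed in time $f(n)L^{O(1)}$.
\item Deciding whether $\FF(S) \ge \Theta$ is $\mathrm{NP}$-hard under many-one reductions, even on inputs with $n \le 20\log_2 L + 23$.
\item Assume the exponential time hypothesis, and let $0 < \delta < 1/20$. Then neither $\FF(S)$ nor $\gen(S)$ can be computed in time $f(n)L^{2^{\delta n}}$.
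\end{enumerate}
\end{cor}

Part~(c) says that the doubly exponential shape of Kannan's bound is necessary. A gap remains between the degrees $2^{\Omega(n)}$ and $n^{O(n)}$ (Question~\ref{q:exponent}).

Our proof uses a continued fraction that also describes a Kunz fan in the sense of Brower, McDonough, and O'Neill~\cite{bmo}. Its chambers are indexed by staircases, and one can walk from each chamber to the next by exchanging outer Betti elements. There, the walk is used to list the chambers of a given fan. Here we prescribe the continued fraction, which determines the fan. With only two atoms, the successive chambers can be made to spell out any list of odd residues modulo a power of $2$, and a linear system of constant size recognizes the integers that do not occur (Section~\ref{sec:storing}). We then pack $K$ selections from the list into the digits of one integer, and locate a faulty digit with $O(\log K)$ variables (Section~\ref{sec:sumsets}). Three more generators convert the resulting question about a sumset into one about a Frobenius number (Section~\ref{sec:gaps}). Section~\ref{sec:applications} completes the proofs and gives applications.

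Several ingredients have earlier sources. The continued fraction governing two-atom staircases is due to R\o dseth~\cite{rodseth}. The idea of encoding a hard problem in a continued fraction, and reading it back with a universal quantifier, is due to Nguyen and Pak~\cite{np}, whose work is the closest to ours in technique. They prove NP-hardness for sentences of bounded size with three blocks of quantifiers, whereas the Frobenius problem has only two. Reaching exponentially many positions with a short formula by repeated squaring is a device familiar from the work of Fischer and Rabin~\cite{fr}. Encoding cliques as sums and merging equations by positional notation are both standard; see~\cite{df,karp}. Finally, Kowalik et al.~\cite{klmps} prove a doubly exponential lower bound for a different problem, that of detecting points in the integer cone of a polytope. We know of no earlier result excluding a running time of $f(n)L^{O(1)}$ for the Frobenius problem.

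%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
\label{sec:background}

This section collects what we need about staircases and about parameterized complexity. Fuller accounts appear in~\cite{bmo} and~\cite{cygan}, respectively.

All intervals $[a,b]$ are intervals of integers. For a finite set $V \subseteq \ZZ$ and $h \ge 0$, the \emph{sumset} $hV$ consists of all sums of $h$ elements of $V$, with repetition allowed. In particular, $0V = \{0\}$.

Fix $m \ge 2$, generators $A = \{p_1, p_2\}$ of $\ZZ_m$, and a weight vector $x \in \RR_{>0}^2$. An \emph{expression} for $i \in \ZZ_m$ is a vector $z \in \ZZ_{\ge 0}^2$ with $z_1p_1 + z_2p_2 = i$. It is \emph{optimal} if it minimizes $z \cdot x$ among the expressions for $i$. Any vector that lies componentwise above a non-optimal expression is also non-optimal.

When every residue has a unique optimal expression, these $m$ vectors form the \emph{staircase} of $x$. The minimal vectors outside the staircase are its \emph{outer Betti elements}. If a staircase contains both unit vectors, then the closure of the set of weights producing it is a \emph{chamber} of the \emph{Kunz fan} $\mathcal G(m;A)$. In the language of~\cite{bmo}, the staircase lists the factorizations of the non-nil elements of the Kunz nilsemigroup of that chamber.

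A parameterized problem is \emph{fixed-parameter tractable} if instances of length $L$ and parameter $n$ can be solved in time $f(n)L^{O(1)}$ for some computable $f$. The class FPT of such problems is contained in W[1], and the containment is conjectured to be strict. The \emph{exponential time hypothesis}~\cite{ip} asserts that for some $c > 0$, satisfiability of $3$-CNF formulas in $v$ variables cannot be decided in time $O(2^{cv})$. The proof of Theorem~\ref{t:main} is self-contained, and Corollary~\ref{c:main} uses only the following in addition.

\begin{thm}[{\cite{karp,df,chkx}}]\label{t:clique}
The problem of deciding whether a graph on $\nu$ vertices has a clique on $k$ vertices is $\mathrm{NP}$-hard, and it is $\mathrm{W}[1]$-hard with parameter $k$. Under the exponential time hypothesis, it cannot be solved in time $f(k)\nu^{o(k)}$ for any computable $f$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
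\section{Storing a list in a Kunz fan}
\label{sec:storing}

For this section, fix $N \ge 3$ and integers $c_1, \ldots, c_{N-1} \ge 2$. We build a Kunz fan whose walk these integers dictate. Theorem~\ref{t:split} recognizes the numbers met along the walk, and Corollary~\ref{c:store} shows that their residues can be prescribed.

\begin{defn}\label{d:walk}
Define $q_0, \ldots, q_N$ and $r_0, \ldots, r_N$ by $q_0 = r_N = 0$, $q_1 = r_{N-1} = 1$, and
\begin{equation}\label{eq:recurrence}
q_{j-1} + q_{j+1} = c_jq_j, \qquad r_{j-1} + r_{j+1} = c_jr_j \qquad (1 \le j \le N-1).
\end{equation}
Put $m = q_N$ and $p = r_1$. For $y \in \ZZ$, let $\rho(y) \in [0,m-1]$ be the remainder of $py$ modulo $m$.
\end{defn}

\begin{lemma}\label{l:walk}
The sequence $q_j$ is strictly increasing, the sequence $r_j$ is strictly decreasing, and $r_0 = m$. Moreover, $r_j \equiv pq_j \bmod m$ for all $j$, and
\[
q_{j+1}r_j - q_jr_{j+1} = m \qquad (0 \le j \le N-1).
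\]
\end{lemma}

\begin{proof}
Since $c_j \ge 2$, induction gives $q_{j+1} - q_j \ge q_j - q_{j-1} \ge 1$. The same argument applies to the $r_j$, read backwards. By~\eqref{eq:recurrence}, the quantity $q_{j+1}r_j - q_jr_{j+1}$ does not depend on $j$. It equals $r_0$ for $j = 0$ and $q_N = m$ for $j = N-1$. Lastly, the congruence holds for $j = 0, 1$, and so for all $j$ by~\eqref{eq:recurrence}.
\end{proof}

The next proposition explains what these sequences mean. It restates R\o dseth's description~\cite{rodseth} in terms of the shapes and rays in \cite[Section~6.2]{bmo}.

\begin{prop}\label{p:chambers}
The chambers of $\mathcal G(m; \{p,1\})$ are the cones
\[
\frac{r_{j+1}}{q_{j+1}} \le \frac{x_1}{x_2} \le \frac{r_j}{q_j} \qquad (1 \le j \le N-2).
\]
The staircase of the $j$th chamber has outer Betti elements
\[
(q_{j+1}, 0), \qquad (0, r_j), \qquad \text{and} \qquad (q_{j+1} - q_j,\, r_j - r_{j+1}).
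\]
\end{prop}

\begin{proof}
Take $x$ in the interior of the $j$th cone. By Lemma~\ref{l:walk}, the three listed vectors express the same residues as the lighter vectors $(0,r_{j+1})$, $(q_j,0)$, and $(0,0)$, respectively. Exactly $q_{j+1}r_j - q_jr_{j+1} = m$ vectors lie above none of the three. Each of the $m$ residues has an optimal expression, so these $m$ vectors form the staircase of $x$. They include both unit vectors, since $q_{j+1}, r_j \ge 2$.

There are no further chambers: $(1,0)$ is not optimal when $x_1/x_2 > r_1/q_1$, and $(0,1)$ is not optimal when $x_1/x_2 < r_{N-1}/q_{N-1}$.
\end{proof}

\begin{example}\label{e:fan}
Let $(c_1,c_2,c_3) = (5,4,4)$. Then
\[
(q_0, \ldots, q_4) = (0,1,5,19,71) \qquad \text{and} \qquad (r_0, \ldots, r_4) = (71,15,4,1,0).
\]
The fan $\mathcal G(71;\{15,1\})$ has two chambers. The first has outer Betti elements $(5,0)$, $(0,15)$, $(4,11)$, and the second has $(19,0)$, $(0,4)$, $(14,3)$. Modulo $8$, the numbers $q_1, \ldots, q_4$ spell out the list $1,5,3,7$.
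\end{example}

\begin{defn}\label{d:split}
An integer $y$ \emph{splits} if $y = y' + y''$ for some positive integers $y', y''$ with $\rho(y') + \rho(y'') < m$.
\end{defn}

\begin{thm}\label{t:split}
The non-negative integers that do not split are exactly $q_0, \ldots, q_N$.
\end{thm}

\begin{proof}
The integer $q_0 = 0$ does not split, so we consider only positive integers. The lattice
\[
\Lambda = \{(y,r) \in \ZZ^2 : r \equiv py \bmod m\}
\]
has index $m$ and contains each $w_j = (q_j,r_j)$. By Lemma~\ref{l:walk}, each pair $w_j, w_{j+1}$ is a basis of $\Lambda$. The cones spanned by these pairs cover the non-negative quadrant, since $w_0 = (0,m)$ and $w_N = (m,0)$. Hence for $y \ge 1$, the point $(y,\rho(y))$ is a sum of vectors $w_j$. The vector $w_0$ does not occur in this sum, as $\rho(y) < m$.

If the sum has one term, then $y = q_j$ for some $j$. Otherwise, group its terms into two points of $\Lambda$ with positive first coordinates $y'$ and $y''$. Their second coordinates are non-negative and have sum less than $m$, so they equal $\rho(y')$ and $\rho(y'')$. Thus $y$ splits.

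Conversely, suppose $q_j = y' + y''$ is a splitting, with $j \ge 1$. Then $\rho(y') + \rho(y'') = \rho(q_j) = r_j$. By the first paragraph, $(y', \rho(y'))$ lies componentwise above some $w_i$. This gives $q_i \le y' < q_j$ and $r_i \le \rho(y') \le r_j$, contradicting the monotonicity in Lemma~\ref{l:walk}.
\end{proof}

\begin{cor}\label{c:store}
Let $M \ge 2$ be a power of $2$, and let $s_1 = 1, s_2, \ldots, s_N$ be odd integers. In polynomial time, one can choose $c_1, \ldots, c_{N-1}$, and compute $m$ and $p$, so that $q_j \equiv s_j \bmod M$ for $1 \le j \le N$.
\end{cor}

\begin{proof}
Put $s_0 = 0$. For $1 \le j \le N-1$, the integer $s_j$ is invertible modulo $M$, so we may choose $c_j \in [2,M+1]$ with $c_js_j \equiv s_{j-1} + s_{j+1} \bmod M$. The congruences follow from~\eqref{eq:recurrence} by induction. All $q_j$ and $r_j$ are at most $m \le (M+1)^{N-1}$, so they have polynomial length.
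\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cliques and sumsets}
\label{sec:sumsets}

For this section, fix a simple graph $\Gamma$ with vertex set $[1,\nu]$ and an integer $k \in [2,\nu]$. Let $K = 2^\kappa$ be the least power of $2$ with $K \ge k(k+1)/2$. Then $k < K < 2k^2$, so
\begin{equation}\label{eq:kappa}
\kappa \le 2\log_2 k + 1.
\end{equation}
Our goal is Theorem~\ref{t:sumset}, which expresses the clique problem in terms of a sumset $hV$ with $|V| = O(\log k)$. We first produce the list to be stored.

\begin{lemma}\label{l:list}
In polynomial time, one can compute a power $M \ge 2$ of $2$, an integer $\tau \in [0,M-1]$, and odd integers $s_1 = 1, s_2, \ldots, s_N$ with $N \ge 3$, having the following property. The graph $\Gamma$ has a clique on $k$ vertices if and only if some sum of $K$ elements of $\{0, s_1, \ldots, s_N\}$, with repetition allowed, is congruent to $\tau$ modulo $M$.
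\end{lemma}

\begin{proof}
Consider vectors with one \emph{slot} coordinate for each subset of $[1,k]$ of size $1$ or $2$, and one \emph{check} coordinate for each ordered pair $(i,j)$ of distinct elements of $[1,k]$. Let $e$ be the total number of coordinates. Form the following list, in which unspecified entries are $0$:
\begin{itemize}
\item the zero vector, listed first;
\item for each $i \in [1,k]$ and each vertex $v$, the vector with $1$ in slot $\{i\}$ and $v$ in every check $(i,j)$;
\item for each $i < j$ and each ordered pair $(u,v)$ of adjacent vertices, the vector with $1$ in slot $\{i,j\}$, with $\nu - u$ in check $(i,j)$, and with $\nu - v$ in check $(j,i)$.
\end{itemize}
Let $w^*$ have $1$ in every slot and $\nu$ in every check.

A sum of listed vectors agrees with $w^*$ in the slots exactly when it uses one nonzero vector for each slot. Such a sum selects a vertex $v_i$ for each $i$ and an adjacent pair for each $i < j$. It agrees with $w^*$ in the checks exactly when the pair selected for $i < j$ is always $(v_i,v_j)$. Hence $w^*$ is a sum of listed vectors if and only if $\Gamma$ has a clique on $k$ vertices. Such a sum has $k(k+1)/2$ nonzero terms, and can be padded with zero vectors to have exactly $K$ terms.

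Let $b$ be the least power of $2$ exceeding $K\nu$. Let $s_1, \ldots, s_N$ be the integers $1 + \sum_{l=1}^e w_lb^l$ as $w$ runs through the list, and put
\[
\tau = K + \sum_{l=1}^e w_l^*b^l \qquad \text{and} \qquad M = b^{e+1}.
\]
No carries occur in base $b$ when $K$ elements of $\{0,s_1, \ldots, s_N\}$ are added, so the sum lies in $[0,M-1]$. It is therefore congruent to $\tau$ if and only if all $K$ terms are nonzero and the corresponding vectors add up to $w^*$.
\end{proof}

Apply Corollary~\ref{c:store} to this list, obtaining $m$, $p$, and $q_0, \ldots, q_N$. Set
\[
D = Mm + 1 \qquad \text{and} \qquad Y = \left\lfloor \frac{D^K - 1 - \tau}{M} \right\rfloor.
\]
These integers have polynomial length. Since $m \ge 2$, we have $D^K - MD^{K-1} > M > \tau$, and so
\begin{equation}\label{eq:ylarge}
Y \ge D^{K-1} \ge 2^k.
\end{equation}
For $y \in [0,Y]$, write $\tau + My$ in base $D$ with exactly $K$ digits, allowing leading zeros. We call $y$ \emph{rejected} if one of these digits splits.

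\begin{lemma}\label{l:digits}
The graph $\Gamma$ has a clique on $k$ vertices if and only if some $y \in [0,Y]$ is not rejected.
\end{lemma}

\begin{proof}
The numbers $\tau + My$ with $y \in [0,Y]$ are the elements of $[0,D^K-1]$ congruent to $\tau$ modulo $M$. Since $D \equiv 1 \bmod M$, each element of $[0,D^K-1]$ is congruent modulo $M$ to the sum of its digits. By Theorem~\ref{t:split}, the digits that do not split are $q_0, \ldots, q_N$, all of which are less than $D$. Their residues modulo $M$ are $0, s_1, \ldots, s_N$. Now apply Lemma~\ref{l:list}.
\end{proof}

To certify that $y$ is rejected, it is enough to exhibit one digit. That digit can be reached by repeatedly discarding half of the number, which is why so few variables are needed.

\begin{prop}\label{p:system}
Let $t = 10\kappa + 9$. In polynomial time, one can compute an integer matrix $E$ with $t$ columns and $O(\kappa)$ rows, and an integer vector $\sigma$, such that $y \in [0,Y]$ is rejected if and only if the system
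\begin{equation}\label{eq:system}
z \in \ZZ_{\ge 0}^t, \qquad z_1 = y, \qquad Ez = \sigma
\end{equation}
has a solution. For $y \in [0,Y]$, every entry of every solution is at most $2D^K$.
\end{prop}

\begin{proof}
All variables below are non-negative integers. Begin with variables $z_1$ and $Z_0$ and the equation $Z_0 = \tau + Mz_1$. For $0 \le \ell < \kappa$, put $D_\ell = D^{K/2^{\ell+1}}$. Introduce variables $U_\ell, U_\ell', \epsilon_\ell, Z_{\ell+1}$ subject to
\begin{gather*}
Z_\ell = D_\ell U_\ell + U_\ell', \qquad U_\ell' \le D_\ell - 1, \qquad \epsilon_\ell \le 1, \\
|Z_{\ell+1} - U_\ell| \le D_\ell\,\epsilon_\ell, \qquad |Z_{\ell+1} - U_\ell'| \le D_\ell(1 - \epsilon_\ell).
\end{gather*}
These constraints amount to one equation and six linear inequalities.

Suppose $Z_\ell < D_\ell^2$, as holds for $\ell = 0$ when $z_1 \in [0,Y]$. Then $U_\ell$ and $U_\ell'$ are the numbers formed by the upper and lower halves of the base $D$ digits of $Z_\ell$, and both are less than $D_\ell$. If $\epsilon_\ell = 0$, the second line forces $Z_{\ell+1} = U_\ell$, and its other inequality then holds automatically. In the same way, $\epsilon_\ell = 1$ gives $Z_{\ell+1} = U_\ell'$. By induction, the possible values of $Z_\kappa$ are exactly the $K$ digits of $\tau + Mz_1$.

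Finally, introduce six variables $u', u'', v', v'', w', w''$ subject to
\begin{gather*}
Z_\kappa = (u' + 1) + (u'' + 1), \qquad w' + w'' \le m - 1, \\
p(u'+1) = mv' + w', \qquad p(u''+1) = mv'' + w''.
\end{gather*}
These force $w' = \rho(u'+1)$ and $w'' = \rho(u''+1)$, so they can be satisfied exactly when $Z_\kappa$ splits.

We have used $4\kappa + 8$ variables and $6\kappa + 1$ inequalities. Adding a slack variable to each inequality gives~\eqref{eq:system}. In any solution, $z_1$ and $Z_0$ are less than $D^K$. The variables and slacks of stage $\ell$ are at most $2D_\ell$. Those of the last stage are at most $D$, since $p < m < D$.
\end{proof}

\begin{thm}\label{t:sumset}
In polynomial time, one can compute a set $V \subseteq \ZZ_{\ge 0}$ with $0 \in V$ and $|V| \le 10\kappa + 10$, and integers $h \ge 1$ and $\beta$, such that $\Gamma$ has a clique on $k$ vertices if and only if $[\beta, \beta + Y] \not\subseteq hV$.
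\end{thm}

\begin{proof}
Take $t$, $E$, and $\sigma$ from Proposition~\ref{p:system}, with rows indexed by $j \ge 1$. Let $h = 2tD^K$ and
\[
G = 1 + h + Y + h\max_{j,i}|E_{ji}| + \max_j |\sigma_j|.
\]
Put $\beta_0 = \sum_j \sigma_jG^j$, and define
\[
v_0 = 0, \qquad v_1 = 1 + \sum_j E_{j1}G^j, \qquad v_i = \sum_j E_{ji}G^j \quad (2 \le i \le t).
\]
The sumset $h\{v_0, \ldots, v_t\}$ consists of the numbers $\sum_{i=1}^t z_iv_i$ with $z \in \ZZ_{\ge 0}^t$ and $\sum_i z_i \le h$. For such $z$, and for $y \in [0,Y]$,
\[
\sum_{i=1}^t z_iv_i - (\beta_0 + y) = (z_1 - y) + \sum_j (Ez - \sigma)_j\,G^j.
\]
Every coefficient on the right has absolute value less than $G$. By considering the lowest nonzero coefficient modulo $G$, we see that the right side vanishes only when $z$ solves~\eqref{eq:system}. Every solution of~\eqref{eq:system} has $\sum_i z_i \le h$. Hence $\beta_0 + y \in h\{v_0, \ldots, v_t\}$ if and only if $y$ is rejected.

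Let $v_* = \min_i v_i$, and set $V = \{v_i - v_* : 0 \le i \le t\}$ and $\beta = \beta_0 - hv_*$. The claim now follows from Lemma~\ref{l:digits}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sumsets and Frobenius numbers}
\label{sec:gaps}

For this section, fix a finite set $V \subseteq \ZZ_{\ge 0}$ containing $0$ and an integer $h \ge 1$, and let $W = h \max V$. Thus $\{0,W\} \subseteq hV \subseteq [0,W]$. Fix also $\beta, Y \ge 0$ with $\beta + Y \le W$.

The Frobenius number sees only the last gap of a semigroup, while $[\beta,\beta+Y]$ may lie anywhere among the gaps of $hV$. We therefore add generators that fill all later gaps, without disturbing a translate of that interval. Put
\[
d = W + Y, \qquad B = 2d + 2, \qquad x_0 = dB + d + W + 1, \qquad \gamma = x_0 - \beta,
\]
and note that $\gamma > dB + W$. Let
\[
T_0 = \langle B, B+1 \rangle = \bigcup_{j \ge 0}\, [jB, jB + j] \qquad \text{and} \qquad T = \langle B, B+1, \gamma \rangle.
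\]
The semigroup $T_0$ contains every integer $x \ge B^2$.

\begin{lemma}\label{l:window}
The following hold.
\begin{enumerate}[(a)]
\item If $j \ge 0$ and $j + W < u < B$, then $jB + u \notin hV + T_0$.
\item If $[\beta,\beta+Y] \subseteq hV$, then $hV + T$ contains every integer $x \ge x_0$.
\item If $y \in [0,Y]$ and $\beta + y \notin hV$, then $x_0 + y \notin hV + T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $hV + [iB, iB+i]$ are at most $jB + j + W$ when $i \le j$, and at least $(j+1)B$ when $i > j$. This proves~(a).

For~(b), write $x = jB + u$ with $0 \le u < B$, so that $j \ge d \ge W$. Since $0, W \in hV$ and $j \ge W$, the set $hV + T_0$ contains $[jB, jB + j + W]$. We may thus assume $y = u - j - W - 1$ is non-negative. Then $y \le B - 2 - d - W = Y$, and
\[
x = (\beta + y) + \gamma + (j-d)(B+1) \in hV + T.
\]

For~(c), apply part~(a) with $j = d$ and $u = d + W + 1 + y$ to get $x_0 + y \notin hV + T_0$. An expression for $x_0 + y$ as an element of $hV + T$ must therefore use $\gamma$. What remains is $\beta + y \le W$, which is smaller than every generator of $T$. This would force $\beta + y \in hV$.
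\end{proof}

It remains to force exactly $h$ elements of $V$ to be used. We count them modulo $h+1$.

\begin{defn}\label{d:semigroup}
Let $R = h + 1$ and $C = RB^2 + 1$, and define
\[
S = \big\langle\, RB,\ R(B+1),\ R\gamma,\ C + Rv \ \ (v \in V) \,\big\rangle.
\]
These $|V| + 3$ generators have greatest common divisor $1$, since $C \equiv 1 \bmod R$. Let $\xi = x_0 - YB > 0$, and let $S'$ be obtained from $S$ by adjoining the generator $hC + R\xi$.
\end{defn}

\begin{example}\label{e:semigroup}
Let $V = \{0,1,3\}$ and $h = 2$, so that $hV = \{0,1,2,3,4,6\}$. Take $[\beta,\beta+Y] = [4,5]$. Then $B = 16$, $x_0 = 126$, $\gamma = 122$, $R = 3$, and $C = 769$, so
\[
S = \langle 48, 51, 366, 769, 772, 778 \rangle.
\]
The missing sum $5 = \beta + 1$ produces the gap $hC + R(x_0 + 1) = 1919$, which is the Frobenius number of $S$.
\end{example}

\begin{thm}\label{t:gaps}
The following are equivalent:
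\begin{enumerate}[(i)]
\item $[\beta, \beta + Y] \not\subseteq hV$;
\item $\FF(S) \ge hC + Rx_0$;
\item $\gen(S) - \gen(S') > \binom{Y+1}{2}$.
\end{enumerate}
\end{thm}

\begin{proof}
Every integer is uniquely of the form $JC + Rx$ with $J \in [0,h]$ and $x \in \ZZ$. We claim
\begin{equation}\label{eq:membership}
JC + Rx \in S \qquad \text{if and only if} \qquad x \in JV + T.
\end{equation}
The right side clearly implies the left. For the converse, we may assume $x < B^2$, since otherwise $x \in T_0 \subseteq JV + T$. In any expression for $JC + Rx$, the number of terms of the form $C + Rv$ is congruent to $J$ modulo $R$. Having $J + R$ or more such terms would force $x \ge C > B^2$. So there are exactly $J$ of them, and $x \in JV + T$.

By~\eqref{eq:membership}, every gap $JC + Rx$ of $S$ has $x < B^2$, and is therefore less than $(J+1)C$. In particular, a gap that is at least $hC + Rx_0$ must have $J = h$. Statement~(ii) thus says that some $x \ge x_0$ lies outside $hV + T$. This is equivalent to~(i) by Lemma~\ref{l:window}(b) and~(c).

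We turn to~(iii). Each element of $S' \setminus S$ has the form $hC + R\xi + s$ with $s \in S'$. It is less than $(h+1)C$, so $s < C$. All generators of $S'$ other than $RB$, $R(B+1)$, and $R\gamma$ are at least $C$, so $s$ is $R$ times an element of $T$. Together with~\eqref{eq:membership}, this gives
\[
\gen(S) - \gen(S') = \big|(\xi + T) \setminus (hV + T)\big|.
\]

Since $\gamma > YB$, the elements of $\xi + T$ below $x_0$ are the $\binom{Y+1}{2}$ numbers
\[
\xi + jB + u = (W + j)B + (d + W + 1 + u), \qquad 0 \le u \le j < Y.
\]
Here $W + j < d$ and $d + W + 1 + u \le 2d < B$. By Lemma~\ref{l:window}(a), none of these numbers lies in $hV + T_0$. All are less than $dB < \gamma$, so none lies in $hV + T$.

The other elements of $\xi + T$ are at least $x_0$. They include all of $[x_0, x_0 + Y]$, because $[YB, YB + Y] \subseteq T$. By Lemma~\ref{l:window}(b) and~(c), one of them lies outside $hV + T$ if and only if~(i) holds.
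\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bounds and applications}
\label{sec:applications}

\subsection{The Frobenius number and the genus}

We now assemble the results announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Compute $V$, $h$, $\beta$, and $Y$ as in Theorem~\ref{t:sumset}. If $[\beta,\beta+Y]$ is not contained in $[0, h\max V]$, then $\Gamma$ has a clique on $k$ vertices. In that case, output $(a_1,a_2,a_3) = (2,3,1)$, $\Theta = 1$, and $\Delta = 0$.

Otherwise, output the generators in Definition~\ref{d:semigroup}, together with $\Theta = hC + Rx_0$ and $\Delta = \binom{Y+1}{2}$. Each of these integers is obtained from $h$, $\beta$, $Y$, and the elements of $V$ by a bounded number of arithmetic operations, so the algorithm runs in polynomial time. By~\eqref{eq:kappa},
\[
n = |V| + 3 \le 10\kappa + 13 \le 20\log_2 k + 23.
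\]
The equivalences follow from Theorems~\ref{t:sumset} and~\ref{t:gaps}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
The reduction in Theorem~\ref{t:main} runs in polynomial time and bounds $n$ by a function of $k$. Part~(a) thus follows from Theorem~\ref{t:clique}.

Apart from the fixed output with $n = 2$, the reduction outputs the generator $RB$, which exceeds $Y \ge 2^k$ by~\eqref{eq:ylarge}. Hence $L \ge k$ and $n \le 20\log_2 L + 23$. This proves~(b).

For~(c), choose an absolute constant $c$ such that the output of the reduction has length at most $\nu^c$. Both $S$ and $S'$ are given by at most $20\log_2 k + 24$ generators. An algorithm as in~(c), called once for the Frobenius number or twice for the genus, would decide the clique problem in time
\[
\nu^{O(1)} + f^*(k)\,\nu^{\,c\,2^{24\delta}k^{20\delta}}
\]
for some computable $f^*$. Since $20\delta < 1$, the exponent is $o(k)$, contradicting Theorem~\ref{t:clique}.
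\end{proof}

\subsection{Parametric integer programs and covering radii}

Kannan's work, extended by Eisenbrand and Shmonin~\cite{es}, also decides in polynomial time whether an integer program in a fixed number of variables is feasible for all right-hand sides in a given family. The next result shows that the dependence on the dimension is severe even for a family with one integer parameter.

\begin{cor}\label{c:parametric}
Consider sentences
\[
\forall\, y \in [0,Y] \quad \exists\, z \in \ZZ_{\ge 0}^n : \quad z_1 = y \ \text{ and } \ Ez = \sigma,
\]
in which the integer matrix $E$ has $O(n)$ rows. Deciding whether such a sentence is false is $\mathrm{W}[1]$-hard with parameter $n$. Under the exponential time hypothesis, it cannot be done in time $f(n)L^{2^{\delta n}}$ for any $0 < \delta < 1/20$ and any computable $f$.
\end{cor}

\begin{proof}
Lemma~\ref{l:digits} and Proposition~\ref{p:system} reduce the clique problem to this one in polynomial time, with $n \le 20\log_2 k + 19$. Now argue as in the proof of Corollary~\ref{c:main}.
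\end{proof}

The \emph{covering radius} of a polytope $P \subseteq \RR^n$ with respect to a lattice $\Lambda$ of rank $n$ is the least $\mu \ge 0$ with $\mu P + \Lambda = \RR^n$.

\begin{cor}\label{c:covering}
Unless $\mathrm{FPT} = \mathrm{W}[1]$, the covering radius of a rational $n$-dimensional simplex with respect to a rational lattice cannot be computed in time $f(n)L^{O(1)}$. Under the exponential time hypothesis, it cannot be computed in time $f(n)L^{2^{\delta n}}$ for any $0 < \delta < 1/20$. Here $f$ is any computable function.
\end{cor}

\begin{proof}
Let $S = \langle a_1, \ldots, a_{n+1} \rangle$ be a numerical semigroup. Kannan~\cite{kannan} proved that $\FF(S) + a_1 + \cdots + a_{n+1}$ is the covering radius of the simplex
\[
\{x \in \RR_{\ge 0}^n : a_1x_1 + \cdots + a_nx_n \le 1\}
\]
with respect to the lattice
\[
\{z \in \ZZ^n : a_1z_1 + \cdots + a_nz_n \equiv 0 \bmod a_{n+1}\}.
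\]
A basis of this lattice can be computed in polynomial time, so Corollary~\ref{c:main} applies.
\end{proof}

We have made no effort to optimize the constant $1/20$. Improving the shape of the bound would require a new idea, since each stage in Proposition~\ref{p:system} spends a constant number of variables on one binary choice. We close with the gap that remains.

\begin{question}\label{q:exponent}
Can the Frobenius number of a numerical semigroup with $n$ generators be computed in time $f(n)L^{2^{O(n)}}$?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
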